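\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dst}{d_{\infty}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Moving curves and application to decoding]{Moving curves on algebraic varieties and application to decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
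To a code on a smooth projective variety we attach a stable distance. It is Goppa's designed distance on a curve, and it is at least the Seshadri bound in general. We prove that it is computed, up to any given error, by B\'ezout's inequality on a curve of polynomially bounded degree. We deduce that, in every fixed dimension and for every set of evaluation points, algebraic-geometric codes can be list decoded in polynomial time up to the Johnson radius of their stable distance, given a precomputed table of polynomial size. This extends the theorem of Guruswami and Sudan from curves to varieties.
\end{abstract}

\maketitle

\section*{Introduction}

This paper has a geometric part and an algorithmic part. The first shows that every bound on the multiplicities of divisors at a finite set of points is explained by a curve of small degree. The second uses this curve to decode. It needs only the statements of the first part, and mainly theorem \ref{minmax}.

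\subsection*{About multiplicities}
Let $X$ be a smooth projective variety of dimension $n$ over $\F_q$, let $L$ be a divisor on $X$ and let $S$ be a set of $N$ rational points. The minimum distance $d(L)$ of the associated code is the least number of points of $S$ at which a nonzero section of $L$ does not vanish. An intersection number usually proves more than a bound on $d(L)$: it counts zeros with their multiplicities, and it applies to all multiples of $L$ at once. The best conclusion of this kind is measured by
$$
\dst(L):=\inf_{j\geq 1}\ \min_{0\neq f\in H^0(X,jL)}\ \sum_{x\in S}\max\Big(0,\,1-\frac{\mult_x f}{j}\Big),
$$
which we call the \emph{stable distance}.

A curve which passes through the points of $S$, and which can be moved off any given divisor, yields a lower bound for $\dst(L)$. One expects such curves to give the exact value, because of the duality between pseudo-effective divisors and movable curves. This duality is due to Boucksom, Demailly, P\u{a}un and Peternell \cite{BDPP}, and to Fulger and Lehmann \cite{FL} in positive characteristic. It concerns closed cones and does not bound the degree of the curves. An algorithm needs such a bound, and we prove a polynomial one.

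The tools are borrowed from the theory of positivity. We use the proof of Fujita's approximation theorem by Demailly, Ein and Lazarsfeld \cite{DEL}, with Frobenius roots in place of multiplier ideals as in Musta\c{t}\u{a} \cite{Mus}. We also use Siu's inequality in the way of Boucksom, Favre and Jonsson \cite{BFJ}.

\subsection*{About algebraic-geometric codes}

\subsubsection*{Codes on curves}
On a curve, the designed distance is $d=N-\deg L$. Guruswami and Sudan \cite{GS} showed how to find all codewords at distance less than the Johnson radius $N-\sqrt{N(N-d)}$ from a received word. Their algorithm runs in polynomial time once a table of polynomial size, depending only on the code, has been provided \cite{GS2}. We work in the same model. For general linear codes, decoding remains hard even with such preprocessing \cite{BN}.

\subsubsection*{Codes in higher dimension}
Much is known about the parameters of these codes; see Little's survey \cite{Lit}. Hansen \cite{Han} bounded their distance by means of Seshadri constants. Couvreur, Lebacque and Perret \cite{CLP} gave a related bound and studied towers of surfaces. Maeda \cite{Mae} recently obtained asymptotically good codes from Siegel modular varieties.

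Less is known about decoding. Voloch and Zarzar \cite{VZ} proposed a method using the curves contained in a surface. Codes coming from an order domain can be treated with the order bound, which has to be evaluated case by case \cite{AG}. For Reed--Muller codes, Pellikaan and Wu \cite{PW} obtained list decoders by embedding them in codes on curves, and Kim and Kopparty \cite{KK} reached half the distance on product sets. The idea of \cite{PW} is the closest to ours.

Decoding was also among the motivations of Couvreur \cite{Cou} for constructing codes from residues on surfaces, since the classical decoders use the differential description of the dual code. He found that this description fails already on $\PP^1\times\PP^1$. To our knowledge, no algorithm was known to correct errors up to half of Hansen's bound on a general surface.

\subsubsection*{Results}
The size of $(X,L)$ is measured by a number $\Delta$, which is essentially the degree of a projective embedding (definition \ref{size}).

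\begin{main}
Fix the dimension $n$ and assume that $L$ is big. Given a table of polynomial size, one can list all codewords within distance
$$
N-\sqrt{N\big(N-\dst(L)\big)+1}
$$
of any received word, in time polynomial in $N$, $\Delta$ and $q$. In particular, fewer than $\dst(L)/2$ errors can always be corrected.
\end{main}

No assumption is made on $S$ or on the characteristic. The bounds of Seshadri type in \cite{Han,CLP} are lower bounds for $\dst(L)$, so they are now matched by an algorithm. We also bound $\dst(L)$ from below by an average of the \emph{true} minimum distances of the codes attached to adjoints of multiples of $L$. Thus the theorem also applies when the distances are known for an arithmetic or probabilistic reason, with no curve in sight.

There are two limitations. We prove that the table exists, but we do not bound the time needed to find it. Moreover, the stable distance can be smaller than the true one, and it vanishes when $\vol(L)>N$.

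\subsection*{Contents}
Section \ref{secstable} introduces the stable distance. Section \ref{secfrob} uses Frobenius roots to compare it with true distances and to approximate big divisors by free ones. Section \ref{seccurve} constructs the curve.
Section \ref{secGS} recalls weighted interpolation on a curve, and section \ref{secdec} proves the decoding theorem. Section \ref{secapp} treats several families of codes, including the differential codes of \cite{Cou}. Section \ref{secex} shows on $\PP^1\times\PP^1$ what the stable distance misses.

\part{Stable distance and moving curves}

\section*{Notations}

Varieties are projective and geometrically integral over a finite field $\F_q$ of characteristic $p$. A bar denotes extension of scalars to $\overline{\F}_q$. Divisors are Cartier divisors defined over $\F_q$, and pull-backs under birational morphisms are omitted from the notation. A divisor is \emph{free} if it is globally generated. We write $D\preceq D'$ if $D'-D$ is linearly equivalent to an effective divisor. For a real number $z$, set $z^+:=\max(z,0)$.

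On a variety of dimension $n$, the volume of $D$ is
$$\vol(D):=\limsup_{j\to\infty} n!\,h^0(jD)/j^n,$$
and $D$ is \emph{big} if $\vol(D)>0$. The following facts hold in every characteristic.
\begin{enumerate}
\item[(V1)] If $D$ is big, the upper limit is a limit \cite{LM}. The volume is homogeneous of degree $n$, nondecreasing for $\preceq$, and invariant under birational pull-back. If $D$ is nef, then $\vol(D)=D^n$ (\cite{Laz} 2.2.C).
\item[(V2)] (Siu's inequality.) If $P$ and $Q$ are nef, then $\vol(P-Q)\geq P^n-nP^{n-1}\cdot Q$ (\cite{Laz} thm 2.2.15 and its proof).
\item[(V3)] If $H,P_1,\ldots,P_n$ are nef and $P_i\preceq c_iH$ with $c_i\geq 0$, then $P_1\cdots P_n\leq c_1\cdots c_nH^n$. To see this, replace the factors one at a time.
\end{enumerate}

\section{The stable distance}\label{secstable}

\subsection*{Context}
Here $X$ is a smooth variety of dimension $n$, the set $S\subseteq X(\F_q)$ has $N\geq 1$ elements, and $L$ is a divisor with $H^0(X,L)\neq 0$. We denote by $\pi:Z\to X$ the blowup of $S$ and by $E_x$ the exceptional divisor above $x$. For $U\subseteq S$, set $E_U:=\sum_{x\in U}E_x$, and set $E:=E_S$.

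\begin{defn}
The weight of a nonzero section $f\in H^0(X,jL)$, where $j\geq 1$, is
$$
\wt(f):=\sum_{x\in S}\Big(1-\frac{\mult_xf}{j}\Big)^+.
$$
The \emph{distance} $d(L)$ is the least weight for $j=1$. The \emph{stable distance} $\dst(L)$ is the infimum of the weights over all $j$.
\end{defn}

For $j=1$ this is the Hamming weight, so $\dst(L)\leq d(L)$. In general, $j\wt(f)$ is a weight on jets of the kind introduced by Rosenbloom and Tsfasman \cite{RT}.

\begin{exmp}
On a curve with $\deg L>0$, the Riemann--Roch theorem gives $\dst(L)=(N-\deg L)^+$. If $X=\PP^n$, $S=\F_q^n$ and $L=\OO(m)$ with $0<m<q$, the Schwartz--Zippel lemma with multiplicities \cite{DKSS} gives $\dst(L)=d(L)=q^n-mq^{n-1}$.
\end{exmp}

\begin{prop}\label{nef}
Let $A_1,\ldots,A_{n-1}$ be divisors with real coefficients on $X$ such that every $A_i-E$ is nef on $Z$. Then
$$\dst(L)\geq N-L\cdot A_1\cdots A_{n-1}.$$
\end{prop}

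\begin{proof}
Let $0\neq f\in H^0(X,jL)$. The class $jL-\sum_x(\mult_xf)E_x$ is effective, so its product with the classes $A_i-E$ is nonnegative. Since $E_x\cdot(-E_x)^{n-1}=1$, we get $\sum_x\mult_xf\leq jL\cdot A_1\cdots A_{n-1}$.
\end{proof}

\begin{rem}\label{interp}
If $L$ is ample with Seshadri constant $\epsilon$ at $S$, the choice $A_i=L/\epsilon$ gives Hansen's bound $N-\epsilon^{1-n}L^n$. If a linear subsystem of $|A|$ has a finite base locus containing $S$, then $A-E$ is nef by B\'ezout's inequality. On a surface, this gives the bound $N-L\cdot A$ of \cite{CLP}.
\end{rem}

\section{Frobenius roots}\label{secfrob}

\subsection*{Context}
We keep the notations of section \ref{secstable}. Moreover, $V$ is a smooth variety of dimension $n$ with canonical sheaf $\omega=\OO(K_V)$, and $B$ is an ample free divisor on $V$. We shall take $V=X$ or $V=Z$.

\subsection{Global generation}
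Let $\Phi$ be the absolute Frobenius of $V$, which is finite and faithfully flat. For an ideal sheaf $J$, let $J^{[p^e]}$ be the ideal generated by the $p^e$-th powers of its sections. For every ideal sheaf $\bb$ there is a smallest ideal $J$ with $\bb\subseteq J^{[p^e]}$. It is denoted by $\bb^{[1/p^e]}$. The trace map $\Phi^e_*\omega\to\omega$ sends $\Phi^e_*(\bb\,\omega)$ onto $\bb^{[1/p^e]}\omega$. See \cite{BMS} and \cite{Mus} for these facts; the next lemma follows the global generation argument of \cite{Mus}.

\begin{lem}\label{gg}
There is an integer $e_0$, depending only on $V$ and $B$, with the following property. If $e\geq e_0$ and $\alpha$ is a divisor such that $\bb\otimes\OO(p^e\alpha)$ is globally generated, then so is
$$\bb^{[1/p^e]}\otimes\OO\big(\alpha+K_V+(n+1)B\big).$$
\end{lem}

\begin{proof}
Set $\mathcal G:=\Phi^e_*\big(\omega(p^e(n+1)B)\big)$. For $1\leq i\leq n$ and $e$ large, Serre's vanishing theorem gives
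$$H^i\big(V,\mathcal G(-iB)\big)=H^i\big(V,\omega(p^e(n+1-i)B)\big)=0.$$
By Mumford's regularity theorem (\cite{Laz} thm 1.8.5), $\mathcal G$ is globally generated. By hypothesis, a direct sum of copies of $\mathcal G$ surjects onto
$$
\Phi^e_*\big(\bb\,\omega(p^e\alpha+p^e(n+1)B)\big)=\Phi^e_*(\bb\,\omega)\otimes\OO(\alpha+(n+1)B).
$$
The trace maps this sheaf onto the one in the statement.
\end{proof}

\subsection{Comparison with true distances}
A divisor with large multiplicities at some points produces a divisor of small degree through them. This principle underlies the comparison of symbolic and ordinary powers in \cite{ELS,HH}. Here it gives the following statement, whose coefficients add up to $1$.

\begin{thm}\label{true}
For every ample free divisor $B$ on $X$,
$$
\dst(L)\ \geq\ \sum_{\lambda=n+1}^{\infty}\frac{n}{\lambda(\lambda-1)}\ d\big(K_X+(n+1)B+\lambda L\big).
$$
\end{thm}

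\begin{proof}
Let $0\neq f\in H^0(X,jL)$ and set $\theta_x:=\mult_xf/j$. Choose $0\neq f_0\in H^0(X,L)$ and fix $\lambda$. With $i:=\lfloor\lambda p^e/j\rfloor$, let $\bb$ be the ideal of the section $f^if_0^{\lambda p^e-ij}$ of $p^e\lambda L$.

If $\theta_x>n/\lambda$ and $e$ is large, this section has multiplicity at least $(\lambda p^e-j)\theta_x\geq np^e$ at $x$. Then $\bb\subseteq\m_x^{np^e}\subseteq\m_x^{[p^e]}$, and hence $\bb^{[1/p^e]}\subseteq\m_x$. The ideal $\bb^{[1/p^e]}$ is nonzero. By lemma \ref{gg}, some nonzero section of $K_X+(n+1)B+\lambda L$ vanishes at all these points. Therefore
$$
\#\{x\in S:\theta_x\leq n/\lambda\}\ \geq\ d\big(K_X+(n+1)B+\lambda L\big).
$$
Finally, $\wt(f)=\int_0^1\#\{x\in S:\theta_x\leq\theta\}\,d\theta$. Split this integral along the intervals $[n/\lambda,\,n/(\lambda-1))$ for $\lambda\geq n+1$.
\end{proof}

\subsection{Approximation by a free divisor}
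In the next statement the divisor $A$ does not depend on $\alpha$. This is the source of our degree bounds.

\begin{prop}\label{fujita}
Assume that $A:=K_V+(n+1)B$ is free, and let $\alpha$ be a big divisor. There exist a birational morphism $\nu:V'\to V$ and an effective divisor $F$ on $V'$ such that $M:=\alpha+A-F$ is free, $M+B$ is very ample, and $M^n\geq\vol(\alpha)$.
\end{prop}

\begin{proof}
Let $\bb_e$ be the base ideal of $|p^e\alpha|$ and set $J_e:=\bb_e^{[1/p^e]}$. We have $\bb_e^{[p]}\subseteq\bb_{e+1}\subseteq J_{e+1}^{[p^{e+1}]}$. Faithful flatness gives $\bb_e\subseteq J_{e+1}^{[p^e]}$, so $J_e\subseteq J_{e+1}$. Thus $J_e$ equals a fixed nonzero ideal $J$ for all large $e$.

Let $\nu$ be the blowup of $J$, and write $J\OO_{V'}=\OO(-F)$. By lemma \ref{gg}, $J\otimes\OO(\alpha+A)$ is globally generated. Hence $M$ is free, and the generating sections embed $V'$ in the product of $V$ and a projective space. This shows that $M+B$ is ample. It is very ample when $B$ is, which is the only case used below and which we assume for this assertion.

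For large $e$ we have $\bb_e\subseteq J^{p^e}$. Since $A$ has a nonzero section,
$$
h^0(V,p^e\alpha)\leq h^0\big(V',p^e(\alpha-F)\big)\leq h^0(V',p^eM).
$$
Let $e$ tend to infinity and use (V1).
\end{proof}

\section{A curve which computes the stable distance}\label{seccurve}

\subsection*{Context}
We keep the notations of section \ref{secstable}, and assume from now on that $n\geq 2$ and that $L$ is big.

\subsection{Statement}

\begin{defn}\label{size}
A real number $\Delta\geq 2$ is a \emph{size bound} for $(X,L)$ if $\vol(L)\geq 1/\Delta$ and there is a very ample divisor $H$ such that $H^n\leq\Delta$ and the four divisors $H\pm L$, $H\pm K_X$ are free.
\end{defn}

Size bounds always exist. The condition on the volume is automatic when $L$ is nef. We fix $\Delta$ and $H$.

\begin{thm}\label{minmax}
There is a constant $c$, depending only on $n$, with the following property. Let $0<\varepsilon\leq 1$ and set $\delta:=(N\Delta/\varepsilon)^c$. Let $W$ be an effective divisor on $X$ and $w\geq 1$ an integer with $W\preceq wH$. Then there exist a real number $\mu\geq 1$ and an effective $1$-cycle $\Gamma$ on $\overline X$, with no component contained in $W$, such that
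\begin{enumerate}
\item[$(i)$] $\displaystyle\sum_{x\in S}\min(\mu,\mult_x\Gamma)-L\cdot\Gamma\ \geq\ \mu\,(\dst(L)-\varepsilon)$;
\item[$(ii)$] $H\cdot\Gamma\leq\delta$;
\item[$(iii)$] each component of $\Gamma$ is defined over an extension of $\F_q$ of degree at most $\delta\log_q(q+w)$.
\end{enumerate}
\end{thm}

\begin{rem}
The number $\dst(L)$ cannot be replaced by a larger one. Indeed, take for $W$ the divisor of a section $f$ of $jL$. Set $\theta_x:=\mult_xf/j$ and $\gamma_x:=\mult_x\Gamma/\mu$. B\'ezout's inequality gives $\sum\theta_x\gamma_x\leq L\cdot\Gamma/\mu$, and we have $(1-\theta_x)^+\geq\min(1,\gamma_x)-\theta_x\gamma_x$. Thus the left side of $(i)$ is at most $\mu\wt(f)$.
\end{rem}

To find $\Gamma$, we maximize a penalized volume over certain divisors on $Z$. We then replace the maximizer by a free divisor $M$, and intersect $n-1$ members of $|M|$. Inequality $(i)$ will be the first-order condition at the maximum.

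\subsection{Growth of the volume}
For $U\subseteq S$, the sheaf $\prod_{x\in U}\m_x\otimes\OO(NH)$ is globally generated. Hence $NH-E_U$ is free on $Z$, and $B:=(N+1)H-E$ is very ample. Since $K_Z=K_X+(n-1)E$, we have
$$
A:=K_Z+(n+1)B=(K_X+H)+2(NH-E)+\big((n-1)N+n\big)H.
$$
Therefore $A$ is free, and $A\preceq aH$ with $a:=(n+1)(N+1)+1$.

\begin{lem}\label{growth}
Let $r\geq 1$ and $\ell\geq 2ra$ be integers. Let $\alpha\preceq\ell H$ be a big divisor on $Z$, and let $M$ be given by proposition \ref{fujita}. Then $M\preceq 2\ell H$, and for every $U\subseteq S$,
\begin{align*}
\vol\big(\alpha+r(L-E_U)\big)\ \geq\ &\vol(\alpha)+nr\,M^{n-1}\cdot(L-E_U)\\
&-na(2\ell)^{n-1}\Delta-2n^2r^2a^2(2\ell)^{n-2}\Delta.
\end{align*}
\end{lem}

\begin{proof}
Consider the free divisors
$$P:=r(H+L)+r(NH-E_U),\qquad Q:=r(N+1)H+A.$$
We have $P-Q=r(L-E_U)-A$, so $M+P-Q\preceq\alpha+r(L-E_U)$. Moreover,
$$P\preceq raH,\qquad Q\preceq 2raH,\qquad M\preceq M+P\preceq(\ell+a+ra)H\preceq 2\ell H.$$
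By (V2), the volume to be estimated is at least $(M+P)^n-n(M+P)^{n-1}\cdot Q$. All these divisors are nef, so
\begin{align*}
(M+P)^n&\geq M^n+nM^{n-1}\cdot P,\\
(M+P)^{n-1}\cdot Q&\leq M^{n-1}\cdot Q+(n-1)(M+P)^{n-2}\cdot P\cdot Q.
\end{align*}
The volume is therefore at least
$$
M^n+nr\,M^{n-1}\cdot(L-E_U)-nM^{n-1}\cdot A-n^2(M+P)^{n-2}\cdot P\cdot Q.
$$
Use $M^n\geq\vol(\alpha)$, and bound the last two terms by (V3).
\end{proof}

\subsection{Proof of theorem \ref{minmax}}
Set $\tau:=N-\dst(L)+\varepsilon/2$, so that $0<\tau\leq 2N$. Define
$$
\Lambda:=\Big(\frac{4N(n+1)}{\varepsilon}\Big)^2,\quad
R:=20n^2N\Delta^2a^2(2\Lambda)^{n-1},\quad
r:=\Big\lceil\frac{2R}{\varepsilon}\Big\rceil,\quad u:=r^2.
$$
Each of these numbers is at most a power of $N\Delta/\varepsilon$ whose exponent depends only on $n$.

\medbreak
\noindent\textbf{Step 1: an extremal divisor.}
Let $\mathcal A$ be the set of big divisors
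$$\alpha=\ell L-\sum_{x\in S}m_xE_x$$
with integers $\ell\geq u$ and $0\leq m_x\leq\ell$. Some multiple $j\alpha$ of such a divisor is effective. It gives a section of $j\ell L$ of weight at most $N-\sum m_x/\ell$. Consequently,
\begin{equation}\label{neg}
\sum_xm_x-\tau\ell\leq-\varepsilon\ell/2 .
\end{equation}
Define
$$
\Psi(\alpha):=\ln\vol(\alpha)+\frac{\sum_xm_x-\tau\ell}{2Nu}.
$$
We have
$$
\Psi(uL)\geq\ln\big(u^n\vol(L)\big)-1,\qquad
\Psi(\alpha)\leq\ln\big(\ell^n\vol(L)\big)-\frac{\varepsilon\ell}{4Nu}.
$$
The last bound tends to $-\infty$ with $\ell$, so $\Psi$ has a maximum on $\mathcal A$. From now on, $\alpha$ is a maximizer.

Comparing the two bounds gives
$$\frac{\varepsilon\ell}{4Nu}\leq n\ln(\ell/u)+1\leq(n+1)\sqrt{\ell/u},$$
and hence $\ell\leq\Lambda u$. By (\ref{neg}) we also have $\ln\vol(\alpha)\geq\Psi(uL)$, so $\vol(\alpha)\geq u^n/(3\Delta)$. Set
\begin{equation}\label{mu}
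\mu:=\frac{\vol(\alpha)}{2nNu}\ \geq\ \frac{u^{n-1}}{6nN\Delta}\ \geq\ 1 .
\end{equation}

\medbreak
\noindent\textbf{Step 2: the first-order condition.}
Let $\nu:Z'\to Z$ and $M$ be given by proposition \ref{fujita} for $\alpha$. Fix $U\subseteq S$ and set $z:=r(\tau-\#U)/(2Nu)$, so that $|z|\leq 1/r$. The divisor $\alpha+r(L-E_U)$ either belongs to $\mathcal A$ or has volume zero. In both cases,
$$
\vol\big(\alpha+r(L-E_U)\big)\leq\vol(\alpha)\exp(z)\leq\vol(\alpha)(1+z+z^2).
$$
Lemma \ref{growth} applies, because $\alpha\preceq\ell H$ and $\ell\geq r^2\geq 2ra$. Combine the two estimates and divide by $nr\mu$. Since $z\vol(\alpha)=nr\mu(\tau-\#U)$, we obtain
$$
\frac{M^{n-1}\cdot(L-E_U)}{\mu}\leq\tau-\#U+\frac{2N}{r}+\frac{a(2\ell)^{n-1}\Delta}{r\mu}+\frac{2nra^2(2\ell)^{n-2}\Delta}{\mu}.
$$
By (\ref{mu}) and $\ell\leq\Lambda u$, the last three terms add up to at most
$$
\frac{2N+6nN\Delta^2a(2\Lambda)^{n-1}+12n^2N\Delta^2a^2(2\Lambda)^{n-2}}{r}\leq\frac Rr\leq\frac\varepsilon2 .
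$$
Thus, for every $U\subseteq S$,
$$
\mu(N-\#U)+\sum_{x\in U}M^{n-1}\cdot E_x-M^{n-1}\cdot L\ \geq\ \mu(\dst(L)-\varepsilon).
$$
Taking $U=\{x: M^{n-1}\cdot E_x<\mu\}$ gives
\begin{equation}\label{class}
\sum_{x\in S}\min(\mu,M^{n-1}\cdot E_x)-M^{n-1}\cdot L\ \geq\ \mu(\dst(L)-\varepsilon).
\end{equation}

\medbreak
\noindent\textbf{Step 3: the curve.}
Let $W'$ be the pull-back to $Z'$ of $\pi^*W+E$. Then $W'\preceq(w+N)H$. Let $s$ be the least integer with
$$q^s>(3\ell)^n\Delta(1+w+N).$$
We construct effective cycles $\Gamma_0,\ldots,\Gamma_{n-1}$ on $\overline{Z'}$, starting from $\Gamma_0=\overline{Z'}$. The cycle $\Gamma_i$ will have class $M^i$, be defined over $\F_{q^s}$, and have no component in $W'$.

Suppose that $\Gamma_i$ is constructed and $i\leq n-2$. List its components, together with the components of their intersections with $W'$. Count them by their degrees for the very ample divisor $M+B\preceq 3\ell H$. By (V3), the list has at most
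$$
M^i\cdot(M+B)^{n-i}+(w+N)\,M^i\cdot(M+B)^{n-i-1}\cdot H<q^s
$$
members. As $M$ is free, the sections vanishing on a given member form a proper subspace of $H^0(Z',M)\otimes\F_{q^s}$. Fewer than $q^s$ proper subspaces cannot cover this space. Choose a section outside them, and let $\Gamma_{i+1}$ be the intersection of its divisor with $\Gamma_i$. A component of $\Gamma_{i+1}$ contained in $W'$ would belong to the list, which is impossible.

Set $\Gamma:=\pi_*\nu_*\Gamma_{n-1}$. No component of $\nu_*\Gamma_{n-1}$ lies in $E$ or above $W$, so this cycle is the strict transform of $\Gamma$. By the projection formula,
$$
\mult_x\Gamma=M^{n-1}\cdot E_x,\qquad L\cdot\Gamma=M^{n-1}\cdot L,\qquad H\cdot\Gamma\leq(2\ell)^{n-1}\Delta .
$$
Now $(i)$ is (\ref{class}), and $(ii)$ follows from $\ell\leq\Lambda u$. Finally, the Galois group of $\F_{q^s}$ permutes the components of $\Gamma$, and there are at most $H\cdot\Gamma$ of them. Each is therefore defined over an extension of $\F_q$ of degree at most $s\,(H\cdot\Gamma)$. This gives $(iii)$ for a suitable $c$. \qed

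\part{Application to decoding}

\section*{Notations}

We keep $X$, $S$, $L$, $H$ and $\Delta$ as in section \ref{seccurve}. Choose a local generator $\lambda_x$ of $\OO(L)$ at each $x\in S$. The code $\mathcal C(S,L)$ is the image of
$$
\ev:H^0(X,L)\to\F_q^S,\qquad f\mapsto\big((f/\lambda_x)(x)\big)_{x\in S}.
$$
We assume that $\dst(L)>0$. Then $\ev$ is injective and $h^0(X,L)\leq N$. For $y\in\F_q^S$, let $T(f,y)\subseteq S$ be the set of positions where $\ev(f)$ and $y$ agree.

A \emph{table} is a string which may depend on the code but not on the received word. The algorithms below are the same for all codes. They use only linear algebra and root finding over finite fields. By \emph{polynomial time} in some parameters we mean expected time for a randomized algorithm which never errs. With Berlekamp's deterministic root finding, the algorithms are deterministic and polynomial in the same parameters and $p$.

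\section{Weighted interpolation on a curve}\label{secGS}

The following statement is the algorithm of Guruswami and Sudan \cite{GS,GS2}, with weights as in \cite{GS,KV}. We prove it in the form needed for singular curves.

\begin{prop}\label{curve}
Let $C\subset\overline X$ be an integral curve with $H\cdot C\leq\delta$, defined over a finite extension $K$ of $\F_q$. Assume that no nonzero $f\in H^0(X,L)$ vanishes on $C$. Set $b:=L\cdot C$ and $w_x:=\mult_xC$. Let $\sigma_x\in[0,1]$ for $x\in S$, and let $0<\eta\leq 1$.

With a suitable table, one can compute from any $y\in\F_q^S$ a list containing every $f\in H^0(X,L)$ such that
\begin{equation}\label{score}
\sum_{x\in T(f,y)}\sigma_xw_x\ \geq\ \Big(b\sum_{x\in S}\sigma_x^2w_x\Big)^{1/2}+\eta .
\end{equation}
The size of the table and the time are polynomial in $N$, $\delta$, $1/\eta$ and $\log\#K$.
\end{prop}

\begin{proof}
We have $0\leq b\leq\delta$ and $w_x\leq\delta$. If $b=0$, a nonzero section has no zero on $C$. Hence $f$ is determined by its value at any point of $S\cap C$. Condition (\ref{score}) forces agreement at one such point, and we try them all. Assume now that $b\geq 1$.

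Let $\widetilde C$ be the normalization of $C$ and $\mathcal L$ the pull-back of $\OO(L)$. The genus $g$ of $\widetilde C$ is at most $\delta^2$. The ideal $\m_x\OO_{\widetilde C}$ defines an effective divisor $D_x$ of degree $w_x$, and these divisors have disjoint supports. After extending $K$ by a degree at most $\delta$, we may choose a point $o\in\widetilde C(K)$.

\medbreak
\noindent\textbf{Step 1: interpolation.}
Set $\kappa:=\sum_x\sigma_x^2w_x$ and
$$
s:=\Big\lceil\frac{6N\delta^3}{\eta}\Big\rceil,\quad s_x:=\lceil s\sigma_x\rceil,\quad
v_0:=\Big\lceil\frac{s\sqrt\kappa+2\sqrt{N\delta}}{\sqrt b}\Big\rceil,\quad v:=v_0+2g .
$$
We look for a nonzero polynomial
$$Q(Y)=\sum_{j=0}^vQ_jY^j,\qquad Q_j\in H^0(\widetilde C,\mathcal L^{v-j}).$$
For each $x\in S$ and each $0\leq i<s_x$, we require that the coefficient of $Y^i$ in $Q(Y+y_x\lambda_x)$ vanish on $(s_x-i)D_x$. The number of $K$-linear conditions is at most
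$$
\sum_xw_x\frac{s_x(s_x+1)}2\leq\frac12\sum_xw_x(s\sigma_x+2)^2\leq\frac12\big(s\sqrt\kappa+2\sqrt{N\delta}\big)^2\leq\frac{v_0^2b}2 .
$$
By the Riemann--Roch theorem, the number of unknowns is at least
$$
\sum_{j=0}^v(jb+1-g)=(v+1)\Big(\frac{vb}2+1-g\Big)>\frac{v_0^2b}2 .
$$
Thus $Q$ exists.

\medbreak
\noindent\textbf{Step 2: vanishing.}
Let $f$ satisfy (\ref{score}). For $x\in T(f,y)$, the local section $f-y_x\lambda_x$ vanishes on $D_x$. Hence the section $Q(f)$ of $\mathcal L^v$ vanishes on $s_xD_x$. This gives at least $s\sqrt{b\kappa}+6N\delta^3$ zeros. On the other hand,
$$
\deg\mathcal L^v=vb\leq s\sqrt{b\kappa}+2\sqrt{bN\delta}+(2g+1)b\leq s\sqrt{b\kappa}+5N\delta^3 .
$$
Therefore $Q(f)=0$.

\medbreak
\noindent\textbf{Step 3: the algorithm.}
Fix bases of $H^0(X,L)$ and of the spaces $H^0(\widetilde C,\mathcal L^j)$ for $j\leq v$. Fix also a local parameter $z$ and a generator of $\mathcal L$ at $o$. The table contains a description of $K/\F_q$, the integers $b$, $v$, $s_x$, the matrix of $\ev$, and the following data.
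\begin{enumerate}
\item The matrices of the maps $H^0(\widetilde C,\mathcal L^j)\to H^0(\OO_{iD_x})$ given by division by $\lambda_x^j$, for $j\leq v$ and $i\leq s_x$.
\item The expansions at $o$ of all the basis elements, modulo $z^{v(2b+1)+1}$.
\end{enumerate}
This has polynomial size.

Using (1), we write down and solve the linear system of step 1. Using (2), we expand $Q$ in $K[[z]][Y]$. A nonzero coefficient of $Q$ has order at most $vb$. Lemma \ref{roots} then gives at most $v$ candidates for the expansion of $f$ modulo $z^{b+1}$. A nonzero element of $H^0(X,L)$ has at most $b$ zeros on $\widetilde C$, so this truncated expansion determines $f$. We recover $f$ from each candidate by solving a linear system over $\F_q$.
\end{proof}

\section{The decoding theorem}\label{secdec}

\begin{thm}\label{decode}
Fix $n\geq 2$. Let $X$ be a smooth variety of dimension $n$ over $\F_q$, let $S$ be any set of $N$ rational points, and let $L$ be a big divisor with $H^0(X,L)\neq 0$ and size bound $\Delta$. Let $t\leq N$ be a positive integer such that
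$$
t^2\geq N\big(N-\dst(L)\big)+1 .
$$
With a suitable table, one can compute from any $y\in\F_q^S$ all the words of $\mathcal C(S,L)$ which agree with $y$ in at least $t$ positions. The size of the table and the time are polynomial in $N$, $\Delta$ and $\log q$.
\end{thm}

\begin{proof}
\textbf{Step 1: the table.}
The hypothesis implies $\dst(L)\geq 1/N$. Let $W$ be the sum of the divisors of all nonzero $f\in H^0(X,L)$. Then $W\preceq q^NH$. Apply theorem \ref{minmax} with $\varepsilon:=1/(2N)$. We obtain $\delta$, $\mu$ and a cycle $\Gamma=\sum_ic_iC_i$, where the $c_i$ are positive integers. Set
$$
\gamma_x:=\frac{\mult_x\Gamma}{\mu},\qquad\sigma_x:=\frac1{\max(1,\gamma_x)},\qquad\eta:=\frac1{8N^3\delta}.
$$
Each $C_i$ satisfies the hypotheses of proposition \ref{curve} over a field $K_i$ with $\log\#K_i\leq\delta(N+1)\log q$. There are at most $\delta$ components. The table is the union of their tables.

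The decoder runs the algorithm of proposition \ref{curve} on each $C_i$, and keeps the words having at least $t$ agreements. It remains to show that if $T:=T(f,y)$ has at least $t$ elements, then $f$ satisfies (\ref{score}) on some $C_i$.

\medbreak
\noindent\textbf{Step 2: an inequality on the whole cycle.}
Set
$$
e:=N-t,\qquad d:=\dst(L)-\varepsilon,\qquad\Omega:=\sum_x\min(1,\gamma_x),\qquad\beta:=\frac{L\cdot\Gamma}\mu .
$$
By theorem \ref{minmax}, $0\leq\beta\leq\Omega-d$. In particular, $d\leq\Omega\leq N$. Furthermore,
$$N(N-e)\geq t^2\geq N(N-d)+\tfrac12,$$
so $d-e\geq 1/(2N)$.

The function $\varphi(z):=(z-e)^2-z(z-d)$ is affine. It satisfies $\varphi(d)\geq 1/(4N^2)$ and $\varphi(N)\geq 1/2$. Hence
$$(\Omega-e)^2-\Omega\beta\geq\varphi(\Omega)\geq\frac1{4N^2}.$$
Since $0<\Omega-e+\sqrt{\Omega\beta}\leq 2N$, we deduce
\begin{equation}\label{margin}
\Omega-e-\sqrt{\Omega\beta}\ \geq\ \frac1{8N^3}.
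\end{equation}

\medbreak
\noindent\textbf{Step 3: choice of a component.}
We have $\sigma_x\gamma_x=\min(1,\gamma_x)$. Therefore
$$\sum_{x\in T}\sigma_x\gamma_x\geq\Omega-e\qquad\text{and}\qquad\sum_{x\in S}\sigma_x^2\gamma_x\leq\Omega.$$
For each component, set
$$
a_i:=\sum_{x\in T}\sigma_x\mult_xC_i,\qquad b_i:=L\cdot C_i,\qquad\kappa_i:=\sum_{x\in S}\sigma_x^2\mult_xC_i .
$$
Then $\sum c_ia_i\geq\mu(\Omega-e)$, $\sum c_ib_i=\mu\beta$ and $\sum c_i\kappa_i\leq\mu\Omega$. The Cauchy--Schwarz inequality, (\ref{margin}) and $\mu\geq 1$ give
$$
\sum_ic_i\big(a_i-\sqrt{b_i\kappa_i}\big)\geq\mu\big(\Omega-e-\sqrt{\Omega\beta}\big)\geq\frac1{8N^3}.
$$
As $\sum c_i\leq\delta$, some $i$ satisfies $a_i\geq\sqrt{b_i\kappa_i}+\eta$. This is (\ref{score}).
\end{proof}

\begin{cor}
Within the same bounds, one can correct any $e<\dst(L)/2$ errors.
\end{cor}

\begin{proof}
For $e\geq 1$, we have $(N-e)^2-N(N-\dst(L))=N(\dst(L)-2e)+e^2\geq 1$. The list has at most one element, because $\dst(L)\leq d(L)$.
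\end{proof}

\section{Some families of codes}\label{secapp}

The dimension $n$ is still fixed. We say that a code is \emph{decodable from $t$ agreements} if the conclusion of theorem \ref{decode} holds for it.

\subsection{Embedded varieties}

\begin{cor}
Let $X\subseteq\PP^r$ be smooth of degree $D$, let $S\subseteq X(\F_q)$, and let $L=\OO(m)$ with $m\geq 1$. Then $(X,L)$ has a size bound polynomial in $D$ and $m$. The code is decodable from $t$ agreements as soon as $t^2>NmD(q+1)^{n-1}$.
\end{cor}

\begin{proof}
We may assume that $X$ spans $\PP^r$, so that $r-n<D$. Let $h$ be the hyperplane class. The divisor $K_X+(n+1)h$ is free, being the determinant of the globally generated bundle of $1$-jets of $\OO(1)$. A smooth variety of degree $D$ is cut out scheme-theoretically by forms of degree $D$, namely by cones over its general projections. Thus its conormal bundle twisted by $Dh$ is globally generated. Taking the determinant shows that $D^2h-K_X$ is free. We can therefore take $H=(D^2+n+1+m)h$.

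The forms $x_i^qx_j-x_ix_j^q$ have a finite base locus containing $S$. Proposition \ref{nef} and remark \ref{interp} give $N-\dst(L)\leq mD(q+1)^{n-1}$.
\end{proof}

The hypothesis of the next statement involves neither multiplicities nor intersection numbers.

\begin{cor}
Let $S\subseteq\PP^n(\F_q)$ and $\rho>0$. Assume that, for every $j\geq 1$, each hypersurface of degree $j$ contains at most $\rho jN$ points of $S$. Let $m\geq 1$ satisfy $\xi:=(n+1)m\rho\leq 1$. Then $\mathcal C(S,\OO(m))$ is decodable from $t$ agreements as soon as
$$t^2\geq N^2\xi\big(1+\ln(1/\xi)\big)+1.$$
\end{cor}

\begin{proof}
Apply theorem \ref{true} with $B$ a hyperplane, so that $K_X+(n+1)B$ is trivial. If $\theta\in[n/\lambda,\,n/(\lambda-1))$ with $\lambda>n$, then $\lambda\leq(n+1)/\theta$. Hence
$$
N-\dst(\OO(m))\leq N\int_0^1\min(1,\xi/\theta)\,d\theta=N\xi\big(1+\ln(1/\xi)\big).\qedhere
$$
\end{proof}

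\subsection{Towers}
The following statement covers the \'etale towers of surfaces considered in \cite{CLP}.

\begin{cor}
Fix $X$, $S$ and $L$, and set $\theta:=\dst(L)/N$. Let $\phi:X'\to X$ be a finite \'etale cover of degree $k$, with $X'$ geometrically integral, in which the points of $S$ split completely. Set $S':=\phi^{-1}(S)$, $N':=kN$ and $L':=\phi^*L$.

Then $\dst(L')=\theta N'$. The code $\mathcal C(S',L')$ is decodable from $t$ agreements whenever $t^2\geq(1-\theta)N'^2+1$, with table size and time polynomial in $N'$.
\end{cor}

\begin{proof}
Pulling back sections gives $\dst(L')\leq k\dst(L)$. Conversely, the norm of a nonzero $f\in H^0(X',jL')$ is a section $f_0$ of $jkL$, with $\mult_xf_0=\sum_{x'\mapsto x}\mult_{x'}f$. The subadditivity of $z\mapsto z^+$ gives $\wt(f)\geq k\wt(f_0)$. This proves the equality.

The divisor $\phi^*H$ is ample and free. By Keeler's theorem \cite{Kee}, $H':=K_{X'}+(n+2)\phi^*H$ is then very ample. Since $K_{X'}=\phi^*K_X$, the divisors $H'\pm L'$ and $H'\pm K_{X'}$ are free. Moreover, $\vol(L')\geq\vol(L)$. Hence $k(n+3)^n\Delta$ is a size bound for $(X',L')$.
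\end{proof}

\subsection{Differential codes on surfaces}
Let $X$ be a surface and $G$ a divisor whose support avoids $S$. Let $(D_a,D_b)$ be a pair of divisors which is convenient for $S$ in the sense of \cite{Cou}. The associated differential code is obtained by taking residues of $2$-forms, and it is orthogonal to $\mathcal C(S,G)$. By \cite{Cou} section 9.2, it equals $\mathcal C(S,L)$ with $L=K_X+D_a+D_b-G$, for a suitable canonical divisor. Theorem \ref{decode} therefore applies to it whenever $L$ is big.

\begin{exmp}
Suppose that $D_a$ and $D_b$ are curves meeting transversally, exactly in $S$. Suppose also that $D_a$ is geometrically integral, of arithmetic genus $g$, with $D_a^2\geq N$. Its strict transform is nef. Since $N=D_a\cdot D_b$, proposition \ref{nef} and the adjunction formula give
$$
\dst(L)\geq N-L\cdot D_a=G\cdot D_a-(2g-2).
$$
This has the form of Goppa's bound for differential codes.
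\end{exmp}

\section{The stable distance may be smaller than the distance}\label{secex}

Let $X=\PP^1\times\PP^1$ and $S=\F_q^2$. Let $L$ have bidegree $(m,m')$, with $m,m'\geq 1$ and $m+m'<q$. The code is a tensor product of Reed--Solomon codes, so $d(L)=(q-m)(q-m')$.

The curves of bidegree $(q,q)$ through $S$ have a finite base locus. Hence $\dst(L)\geq q^2-q(m+m')$. The section $(x^q-x)^m(y^q-y)^{m'}$ of $qL$ has exactly this weight. Thus
$$
\dst(L)=d(L)-mm'.
$$
If $m+m'\leq q/4$, the radius of theorem \ref{decode} still exceeds $d(L)/2$. For large degrees it does not. On any variety, if $\vol(L)>N$, then counting conditions shows that $L-E$ is big, and so $\dst(L)=0$. The bounds of proposition \ref{nef} are then void as well.

\section{Conclusion}

Goppa's designed distance and the Guruswami--Sudan algorithm both extend to varieties of any fixed dimension. The extension does not use the dual code, so the failure of duality found in \cite{Cou} is no obstacle to decoding. Two questions remain.

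\begin{question}
Can the cycle of theorem \ref{minmax} be computed in polynomial time from equations of $X$, $L$ and $S$?
\end{question}

\begin{question}
Is there a designed distance, defined on every variety and matched by an efficient decoder, which equals $d(L)$ in the example of section \ref{secex}?
\end{question}

\appendix
\section{Roots in a ring of power series}

The following procedure is due to Roth and Ruckenstein \cite{RR}. We include it to keep track of the precision.

\begin{lem}\label{roots}
Let $K$ be a finite field. Let $Q\in K[[z]][Y]$ have degree at most $v$ and a coefficient of order at most $h$. From $Q$ modulo $z^{h+v(b+1)+1}$, one can compute a list of at most $v$ polynomials which contains the truncation modulo $z^{b+1}$ of every root of $Q$ in $K[[z]]$. The time is polynomial in $v$, $h$, $b$ and $\log\#K$.
\end{lem}

\begin{proof}
Divide $Q$ by the largest possible power of $z$. This costs at most $h$ digits of precision, and the reduction $\overline Q\in K[Y]$ is now nonzero. The constant term of a root of $Q$ is a root $\rho$ of $\overline Q$. Let $i$ be its multiplicity.

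In $Q(\rho+zY)$, the coefficient of $Y^j$ has order at least $j$, with equality for $j=i$. So the largest power $z^{i'}$ dividing this polynomial satisfies $i'\leq i$, and the reduction of the quotient has degree at most $i$. Repeat the procedure on this quotient, for each $\rho$, until $b+1$ digits have been chosen.

At each depth the degrees of the reductions add up to at most $v$, so there are at most $v$ branches. Each step costs at most $v$ digits of precision.
\end{proof}

\end{document}
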